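# Hagedorn-Free String Ensembles with Positive Specific Heat at All Temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct type I and type II string ensembles whose one-loop free energy is tachyon-free and analytic at every temperature, with strictly positive pressure, energy, entropy and specific heat. The free energy interpolates between the Stefan-Boltzmann law of the full massless spectrum and the Atick-Witten law $F\propto -T^2$, with no phase transition. The holonomy around Euclidean time is a half-period translation of a string-scale torus. For type I strings the construction works in every spacetime dimension $2\le D\le 9$ and gives $C_V\ge\frac54\ln Z$. For type II strings we obtain an open set of four-dimensional examples, without Dbranes or Yang-Mills fields. In four dimensions the holonomy can be made discrete.

## 1 Introduction

T-duality on the Euclidean time circle turns the high temperature limit of a string ensemble into the decompactification limit of another string background. If that background has a finite, nonzero vacuum energy, the free energy grows as $T^2$, as in a two-dimensional field theory [2, 3]. The ordinary canonical ensemble never reaches this regime, because a winding mode becomes tachyonic at the Hagedorn temperature. Chaudhuri [1] proposed to remove the tachyon with a temperature dependent Wilson line. This amounts to inserting a fixed symmetry $g$ in the trace:

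$$Z(\beta)={\rm Tr}\; g\,e^{-\beta H},\qquad W=\ln Z. \tag{1}$$

The aim was an equilibrium ensemble with field theoretic growth at low temperature and $T^2$ growth at high temperature.

Removing the tachyon is not enough for this. The trace (1) is not a sum of positive terms, so the signs of the entropy and specific heat have to be established. Each construction known to us falls short.

- The tachyon-free heterotic interpolation used in [1] tends at small $\beta$ to the $O(16)\times O(16)$ string [4], whose vacuum energy is positive [5]. Then $F\sim+T^2$ and the entropy is negative.
- In ten-dimensional type I theory the closed strings are gauge neutral, so the tachyon in the torus amplitude survives every Wilson line [6, 7].
- The closest earlier results are the type II and orientifold ensembles of Angelantonj, Kounnas, Partouche and Toumbas [8], extended in [9]. These use gravito-magnetic chemical potentials and are tachyon-free for all $\beta$. However, $W$ is singular at a self-dual point and vanishes both as $\beta\to0$ and as $\beta\to\infty$, so it cannot be convex. In [9] the specific heat is found to be positive up to the self-dual temperature, which is interpreted as a maximal temperature.

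For the untwisted ensembles, a recent study [10] finds that the real parts of the entropy and specific heat turn negative beyond the Hagedorn point.

We show that all of the desired properties can hold together. Set $\alpha'=1$, and compactify to $D=10-d$ dimensions on a rectangular torus with radii $r_i$ and momentum numbers $k_i$. We take

$$g=(-1)^{k_1+\dots+k_d},\qquad r_i\ge1,\qquad \sum_{i=1}^d r_i^2=8. \tag{2}$$

The four consistency conditions listed in Section 2 then hold in the following cases:

- the $SO(32)$ type I string on every torus (2), including the single circle $r=2\sqrt2$ in nine dimensions;
- the type IIA and IIB strings on the six-torus with radii $(1,1,1,1,\sqrt2,\sqrt2)$, and for all nearby radii with $\sum r_i^2\ge8$;
- a freely acting Calabi-Yau quotient of the four-dimensional models, on which $g$ is a discrete symmetry.

The ingredients are standard. Twisted compactifications of the superstring go back to Rohm [11], and Kaluza-Klein chemical potentials were used to shift or remove the Hagedorn temperature in [12, 8]. We use the unfolding of the fundamental domain [13]. The link between the absence of closed string tachyons and a two-dimensional effective density of states is due to Kutasov and Seiberg, and for open strings to Niarchos [14]. Our contribution is the choice (2) and the proof of positivity over the whole temperature range.

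The thermodynamic potentials are defined from $W$, which is proportional to the spatial volume $V$:

$$F=-\frac W\beta,\quad P=\frac{W}{\beta V},\quad U=-W',\quad S=W-\beta W',\quad C_V=\beta^2W''. \tag{3}$$

If $W''>0$ everywhere and $W\to0$ as $\beta\to\infty$, then $W>0$ and $W'<0$. Convexity of $W$ therefore makes $P$, $U$, $S$ and $C_V$ all positive.

As in [1], we work at one loop and at fixed moduli. The limit $g_s\to0$ is taken at fixed temperature, which suppresses the Jeans instability and the back reaction on the moduli. The results are exact in $\alpha'$.

## 2 The Twisted Ensemble and Its Consistency Conditions

We require the following of an equilibrium ensemble:

- (i) there is no thermal tachyon, and $W$ is analytic, for $0<\beta<\infty$;
- (ii) $P$, $U$, $S$ and $C_V$ are positive for $0<\beta<\infty$;
- (iii) as $T\to0$, $F$ obeys the Stefan-Boltzmann law with the same coefficient as the untwisted ensemble;
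- (iv) as $T\to\infty$, $F/T^2$ tends to a negative constant.

We begin with the torus amplitude. Let $\tau=x+iy$, and let $\mathcal F$ be the usual fundamental domain, on which $y\ge y_0=\sqrt3/2$. Write $\theta_a=\theta_a(\tau)$ for the Jacobi theta constants, and $\vartheta_a(s)=\theta_a(is)$. A circle of radius $r$, with half-period shifts $c=(c_1,c_2)\in\mathbb Z_2^2$ along the two worldsheet cycles, contributes

$$G_c(r)=\frac r{\sqrt y}\sum_{(m,n)\equiv c}e^{-\pi r^2|m+n\tau|^2/4y} \tag{4}$$

$$\phantom{G_c(r)}=\sum_{k\in\mathbb Z}\;\sum_{\ell\equiv c_2}(-1)^{kc_1}\,e^{-\pi y(k^2/r^2+\ell^2r^2/4)+i\pi k\ell x}. \tag{5}$$

The congruences are modulo 2, and the two forms are related by Poisson resummation. The first shows that $G_c>0$.

A worldsheet that winds Euclidean time $(m,n)\equiv c$ times is twisted by the corresponding powers of $(-1)^Fg$. The class $c=(0,0)$ vanishes by supersymmetry. The classes $A=(1,0)$, $B=(0,1)$ and $C=(1,1)$ carry the usual thermal spin structure sums [2], multiplied by the shifted lattices:

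$$(Z_A,Z_B,Z_C)=\frac1{|\eta|^{24}}\Big(|\theta_2|^8\prod_iG_A(r_i),\;|\theta_4|^8\prod_iG_B(r_i),\;|\theta_3|^8\prod_iG_C(r_i)\Big). \tag{6}$$

Put $\rho=\beta/\pi$, and normalize by $W=V\mathcal W/[4(2\pi)^{D-1}]$. For either type II theory, $\mathcal W$ equals

$$\mathcal W_T(\rho)=\int_{\mathcal F}dx\,dy\;y^{-(D+1)/2}\sum_{c=A,B,C}Z_c\,G_c(\rho). \tag{7}$$

Sectors of even thermal winding have the supersymmetric GSO projection and contain no tachyon. In sectors of odd thermal winding the string also winds each spatial circle a half-integer number of times, so

$$M^2\ \ge\ -2+\frac14\sum_ir_i^2+\frac{\beta^2}{4\pi^2}. \tag{8}$$

This is strictly positive for every $\beta>0$ when $\sum r_i^2\ge8$. Under the same condition the $Z_c$ are bounded on $\mathcal F$.

The modular group permutes the three positive functions $y^{1-D/2}Z_c$. Every $(m,n)\not\equiv(0,0)$ is an odd multiple of a primitive vector. Since all terms are positive, (7) unfolds to the strip at every temperature:

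$$\mathcal W=\int_0^\infty\frac{dy}{y^{3/2}}\,\nu(y)\,\vartheta_4(y/\rho^2)=\rho\int_0^\infty\frac{dy}{y^2}\,\nu(y)\sum_{m\ \rm odd}e^{-\pi m^2\rho^2/4y}. \tag{9}$$

For the torus, $\nu$ is the bounded positive function

$$\nu_T(y)=y^{1-D/2}\int_{-1/2}^{1/2}dx\,Z_A .$$

The open string amplitudes will take the same form (9).

For bounded $\nu$, the integral (9) is holomorphic in the sector $|\arg\rho|<\pi/4$. Together with (8), this proves (i). At low temperature (9) is the proper time form of the free string trace (1). At high temperature it is therefore the unique analytic continuation of that trace.

Every massless state has $g=1$. Hence $\nu(y)\sim N_0\,y^{1-D/2}$ at large $y$, where $N_0$ counts massless bosons plus massless fermions. Rescaling $y$ by $\rho^2$ in (9) and using dominated convergence gives

$$F\sim-N_0\,(1-2^{-D})\,\zeta(D)\,\Gamma(D/2)\,\pi^{-D/2}\;VT^D\qquad(T\to0). \tag{10}$$

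This is (iii), with $N_0=256$ for type II strings.

## 3 Free Energy of the Type II Ensemble

### 3.1 Thermal Duality and the High Temperature Limit

As $\rho\to0$, Eq. (4) gives $\rho\,G_c(\rho)\to y^{-1/2}$. For $\rho\le1$, Eq. (5) bounds $\rho\,G_c(\rho)$ by a constant on $\mathcal F$. Dominated convergence then gives $\rho\mathcal W_T\to\kappa_T$, where

$$\kappa_T=\int_{\mathcal F}\frac{dx\,dy}{y^{1+D/2}}\,(Z_A+Z_B+Z_C)>0. \tag{11}$$

Whenever $\rho\mathcal W\to\kappa$ we have

$$F\sim-\frac{\kappa\,VT^2}{8(2\pi)^{D-2}}\qquad(T\to\infty), \tag{12}$$

so (iv) holds. The T-dual background is the orbifold by $(-1)^Fg$, and $\kappa_T$ is proportional to minus its vacuum energy.

Write $a_j=|\theta_j|^2$. Sorting the terms of (5) by left and right momenta gives

$$G_A(1)=|\theta_4(2\tau)|^2=|\theta_3\theta_4|,\qquad G_A(\sqrt2)=\tfrac12(a_3+a_4-a_2).$$

Also $\theta_2^4/\eta^{12}=16/(\theta_3\theta_4)^4$. These identities give a check on the normalization. For $d=8$ all radii equal 1 and $Z_c=256$. Then (9) gives $F=-32\pi VT^2$ at all temperatures, in agreement with both (10) and (12).

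### 3.2 Bounds on the Modular Integrand

For the rest of this section take $D=4$ and radii $(1,1,1,1,\sqrt2,\sqrt2)$. Decimal constants below are values of the displayed functions, rounded in the safe direction. With $\epsilon=(a_3-a_4)/a_2$, the identities above and their modular images give

$$\sqrt{Z_A}=\frac{8(a_3+a_4-a_2)}{a_3a_4},\qquad\sqrt{Z_B}=\frac{8(1+\epsilon)}{a_3},\qquad\sqrt{Z_C}=\frac{8(1-\epsilon)}{a_4}. \tag{13}$$

Let $p=e^{-\pi y}$, so that $p<0.0659$ on $\mathcal F$. The theta series give

$$a_2=4\sqrt p\,(1+\delta_1),\quad a_3+a_4=(2+8p^2)(1+\delta_2),\quad a_3-a_4=8p\,(1+\delta_3)\cos\pi x,$$

with $|\delta_1|\le2.01p^2$ and $|\delta_2|,|\delta_3|\le7p^4$. The product $a_3a_4=|\theta_4(2\tau)|^4$ lies between $(1\mp2.01p^2)^4$. Hence, on $\mathcal F$,

$$1-9p^2\le\frac{\sqrt{Z_A}}{16(1-2\sqrt p)}\le1+20p^2,\qquad 0\le\epsilon\sqrt{Z_A}\le4.4\cos\pi x. \tag{14}$$

The second bound uses $\sqrt p\,(1-2\sqrt p)\le\frac18$.

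From (13) we also have

$$\sqrt{Z_B}-\sqrt{Z_C}=\epsilon\sqrt{Z_A},\qquad a_3\sqrt{Z_B}+a_4\sqrt{Z_C}=16.$$

Since $a_3\ge a_4$, $Z_B\ge Z_C$ and $a_3+a_4\ge2$, it follows that $\sqrt{Z_B}+\sqrt{Z_C}\le16$. Therefore

$$0\le Z_B-Z_C\le71\cos\pi x,\qquad Z_B+Z_C\le138\qquad\text{on }\mathcal F. \tag{15}$$

The Cauchy-Schwarz inequality gives $Z_B+Z_C\ge256/(a_3^2+a_4^2)$.

Split $\mathcal F$ into the strip $\mathcal F_1=\{y\ge1\}$ and the remainder $\mathcal F_0$. The preceding bounds imply

$$\begin{aligned}&84\le Z_A\le\min(256,\,152\sqrt y),\quad Z_B+Z_C\ge122&&\text{on }\mathcal F_1,\\&Z_A\le95&&\text{on }\mathcal F_0.\end{aligned} \tag{16}$$

For the constant 152, note that $256(1-2\sqrt p)^2/\sqrt y$ increases up to the point where $e^{\pi y/2}=4\pi y+2$, and decreases afterwards. Its maximum is below $151.6$. It is below 146 for $y\le1.7$ and below 114 for $y\le1$, which leaves room for the factor $(1+20p^2)^2$ in (14). More precisely, that factor is at most $1.001$ for $y\ge1.7$ and at most $1.022$ for $y\ge1.2$. For $1\le y\le1.2$ it is at most $1.08$, while the function is still below 114.

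### 3.3 Positivity of the Specific Heat

Define $\sigma=\pi\rho^2/4$ and $t=\pi/\rho^2$, so that $\sigma t=\pi^2/4$. Define also

$$f(u)=(4u^2-6u)e^{-u},\qquad h(v)=(4v^2-2v)e^{-v},\qquad f_+=\max(f,0).$$

We must show that

$$\rho^2\mathcal W_T''=\int_{\mathcal F}dx\,dy\,y^{-5/2}\sum_cZ_cE_c,\qquad E_c=\rho^2\partial_\rho^2G_c(\rho),$$

is positive. The form (4) gives

$$E_c=\frac\rho{\sqrt y}\sum_{(m,n)\equiv c}f\big(\sigma|m+n\tau|^2/y\big). \tag{17}$$

On $\mathcal F$ we have $|m+n\tau|^2/y\ge1$, except possibly for $n=0$ and $y>1$. For $\sigma\ge3/2$, only these exceptional terms can be negative.

In the form (5), put $u=k^2ty$ and $v=\ell^2\sigma y$. The operator $\rho^2\partial_\rho^2$ replaces $e^{-u-v}$ by

$$H(u,v)=[4(u-v)^2-6u-2v]\,e^{-u-v}.$$

We treat the three kinds of thermal mode in turn.

**Pure momentum modes.** The terms with $\ell=0$ occur only in class $A$. They sum to

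$$K=2\sum_{k\ge1}(-1)^kf(k^2ty)=\frac{2\rho}{\sqrt y}\sum_{m=1,3,\dots}f(m^2\sigma/y). \tag{18}$$

For $ty\le\pi^2/6$ the second series is nonnegative. For $ty\ge3/2$ the terms $k\ge2$ of the first series have a nonnegative sum, because $f$ is positive and decreasing on $[3,\infty)$. Thus, in all cases,

$$K\ge-2f_+(ty)\ge-2f(3)>-1.8. \tag{19}$$

By (16), these modes contribute at least $-\mathcal N(t)$ on $\mathcal F_1$, where

$$\mathcal N(t)=304\,t\int_t^\infty\frac{du}{u^2}f_+(u). \tag{20}$$

For $t\ge3/2$ the integral equals $4e^{-t}-6\,{\rm E}_1(t)$, with ${\rm E}_s(t)=\int_1^\infty y^{-s}e^{-ty}dy$.

Tail integrals of log-concave functions are log-concave, so $\ln\mathcal N$ is concave in $\ln t$. At $t=2$ its slope lies between $-0.1$ and $0$, and $\mathcal N(2)<150.8$. Hence $\mathcal N$ decreases for $t\ge2$, and $\mathcal N<154$ for $t\ge\pi^2/6$. Extending the integral in (20) down to $3/2$ also gives $\sigma\mathcal N<220$ for all $\sigma$.

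**Pure winding modes.** The terms with $k=0$ give $\sum_{\ell\ \rm even}h(\ell^2\sigma y)$ in class $A$, and $\sum_{\ell\ \rm odd}h(\ell^2\sigma y)$ in classes $B$ and $C$. With $Y(z)=(4z^2-10z+2)e^{-z}$, Poisson resummation gives

$$\sum_{\ell\in\mathbb Z}h(\ell^2v)=\sqrt{\frac\pi v}\sum_{j\in\mathbb Z}Y\Big(\frac{\pi^2j^2}v\Big),\qquad\sum_{\ell\ \rm odd}h(\ell^2v)=\sqrt{\frac\pi{4v}}\sum_{j\in\mathbb Z}(-1)^jY\Big(\frac{\pi^2j^2}{4v}\Big). \tag{21}$$

For $v\ge\frac12$ both left sides are nonnegative term by term. Since $Y(z)\ge0$ for $z\ge2.29$, the first sum is at least $2\sqrt{\pi/v}$ for $v\le4.3$. The second is positive for $v\le\frac12$, since $Y(0)=2$ while $Y$ is decreasing and lies in $(0,1)$ for $z\ge\pi^2/2$. The even sum is the first sum evaluated at $4v$. So the even and odd sums are always nonnegative.

Let $\mathcal L(\sigma)$ be the contribution of these modes on $\mathcal F_1$. By (16) and (21),

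$$\mathcal L\ge84\sqrt{\pi/\sigma}\,\big[1-(\sigma/4.3)^2\big]\qquad(\sigma\le4.3). \tag{22}$$

Keeping only $|\ell|=1,2$ gives instead

$$\mathcal L\ge244\,Q(\sigma)+168\,Q(4\sigma)\qquad(\sigma\ge\tfrac12), \tag{23}$$

where

$$Q(\sigma)=\int_1^\infty\frac{dy}{y^{5/2}}\,h(\sigma y)=4\sigma\big[2\sqrt{\pi\sigma}\,{\rm erfc}\sqrt\sigma-e^{-\sigma}\big].$$

For $\sigma\ge\frac12$, $\ln Q$ is concave in $\ln\sigma$, by the same tail integral argument. So $Q$ and $\sigma Q$ take their minima on any interval at its endpoints. We need these lower bounds:

| $\sigma$ | 0.81 | 1 | 1.21 | 1.5 | 3 | 4 | 4.84 | 6 |
|---|---|---|---|---|---|---|---|---|
| $Q(\sigma)\ge$ | 0.658 | 0.758 | 0.817 | 0.830 | 0.456 | 0.237 | 0.128 | 0.051 |

**Mixed modes.** The terms with $j=|k\ell|\ge1$ obey a bound that is independent of the temperature. Put $s=u+v$, $\delta=u-v$ and $s_0=\pi jy$. Then $\delta^2=s^2-s_0^2$ and $H=(4\delta^2-2\delta-4s)e^{-s}$, so

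$$-(4s+\tfrac14)e^{-s}\le H\le4(s^2-s_0^2)e^{-s}\le\Big(\frac{8s_0}e+\frac{16}{e^2}\Big)e^{-s_0}.$$

Since $s\ge s_0\ge\pi y_0$, we conclude that

$$|H|\le b_j(y)\equiv(4\pi jy+\tfrac14)\,e^{-\pi jy}. \tag{24}$$

The four terms $(\pm k,\pm\ell)$ combine into $\pm4H\cos\pi jx$. They multiply $Z_A$ if $\ell$ is even, and $Z_B+(-1)^kZ_C$ if $\ell$ is odd. The number of such quadruples is $d_j$, the number of divisors of $j$. For $j=1$ the multiplier is $Z_B-Z_C$.

On $\mathcal F_1$ we use (15), (16) and $\int_1^\infty y^{-2}b_j\,dy\le(4\pi j+\frac14){\rm E}_1(\pi j)\le4e^{-\pi j}$. The mean of $\cos^2\pi x$ is $\frac12$, and that of $|\cos\pi jx|$ is $2/\pi$. The mixed modes thus contribute, in absolute value, at most

$$142\,(4\pi+\tfrac14)\,{\rm E}_{3/2}(\pi)+\frac{32\cdot152}\pi\sum_{j\ge2}d_je^{-\pi j}<18+7=25. \tag{25}$$

**The region $\mathcal F_0$.** For $\sigma\ge3/2$ its contribution is nonnegative by (17). In general, $x^2\ge1-y$ on $\mathcal F_0$. Hence $\cos^2\pi x\le e^{-\pi(1-y)}$ and $b_1(y)\cos^2\pi x\le b_1(1)$. Dropping the pure winding modes,

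$$\sum_cZ_cE_c\ge-95\cdot1.8-284\,b_1(1)-552\sum_{j\ge2}d_jb_j(y_0)>-447.$$

Since $\int_{\mathcal F_0}y^{-5/2}dx\,dy<0.05$, this region contributes more than $-23$.

We can now cover the full temperature range. For $\sigma\le3/2$ we have $\rho^2\mathcal W_T''>\mathcal L-\mathcal N-48$. The first row below uses (22), and the others use (23):

| range of $\sigma$ | $\mathcal L\ge$ | $\mathcal N\le$ | $\rho^2\mathcal W_T''>$ |
|---|---|---|---|
| $(0,\,0.81]$ | 159 | 108 | 3 |
| $[0.81,\,1]$ | 200 | 138 | 14 |
| $[1,\,1.21]$ | 206 | 154 | 4 |
| $[1.21,\,1.5]$ | 207 | 154 | 5 |

For $3/2\le\sigma\le3$ we may drop $\mathcal F_0$, and

$$\sigma\rho^2\mathcal W_T''\ge244\,\sigma Q(\sigma)-\sigma\mathcal N-25\sigma>303-220-75>0. \tag{26}$$

For $\sigma\ge3$, Eq. (17) lets us drop everything except $Z_AK$ on $\mathcal F_1$. We have $K\ge0$ for $y\le2\sigma/3$. On $\sigma/3\le y\le2\sigma/3$ we keep the term $m=1$ of (18), and for larger $y$ we use (19). With $84\le Z_A\le256$,

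$$\sigma^{3/2}\rho^2\mathcal W_T''\ge\frac{336}{\sqrt\pi}\int_{3/2}^3uf(u)\,du-64\pi^3\int_{3/2}^\infty\frac{f(u)}{u^{5/2}}\,du>428-350. \tag{27}$$

The two integrals equal $57e^{-3/2}-210e^{-3}$ and $16\sqrt\pi\,{\rm erfc}\sqrt{3/2}-4\sqrt6\,e^{-3/2}$. This proves $\mathcal W_T''>0$ at every temperature, and hence (ii).

The result survives small changes of the radii. Our estimates give $\rho^2\mathcal W_T''\ge c\min(\rho^{-1},\rho^{-3})$ for some $c>0$. For nearby radii with $\sum r_i^2\ge8$, the $Z_c$ are uniformly bounded on $\mathcal F$, and $Z_A\to256$ uniformly as $y\to\infty$. So $y^{-1}Z_c$ on $\mathcal F$, and $Z_A$ on $\mathcal F_1$, depend continuously on the radii in the supremum norm. Hence $\nu_T$ changes by at most $\varepsilon\min(1,1/y)$, with $\varepsilon$ as small as we please.

The kernel (18) decays exponentially as $y/\rho^2$ tends to $0$ or $\infty$. By (9), $\rho^2\mathcal W_T''$ changes by $O(\varepsilon)\min(\rho^{-1},\rho^{-3})$, and so it stays positive.

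## 4 Free Energy of the Type I Ensemble

We return to a general torus (2). The unoriented projection halves the torus amplitude. The Klein bottle involves only NS-NS and R-R states without thermal winding. These cancel level by level, as at zero temperature, because $g$ acts only on momenta. Thus

$$\mathcal W_{\rm I}=\mathcal W_O+\tfrac12\mathcal W_T, \tag{28}$$

where $\mathcal W_O$ is the sum of the annulus and the Möbius strip.

### 4.1 The Open String Sector

The open string oscillators, counting bosons plus fermions, have the generating function $16\prod_n[(1+q^n)/(1-q^n)]^8$. This equals $16/\vartheta_4(y)^8$ at $q=e^{-\pi y}$, and $16/\vartheta_3(y)^8$ at $q=-e^{-\pi y}$. The Chan-Paton multiplicity is 496 at even levels and 528 at odd levels. So $\mathcal W_O$ has the form (9), with

$$\nu_O(y)=256\,y^{1-D/2}\left[\frac{32}{\vartheta_4(y)^8}-\frac1{\vartheta_3(y)^8}\right]\prod_i\vartheta_4(y/r_i^2). \tag{29}$$

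Pass to the closed string channel using

$$\vartheta_4(s)=2s^{-1/2}e^{-\pi/4s}\,\psi(e^{-2\pi/s}),\qquad\psi(z)=\sum_{n\ge0}z^{n(n+1)/2}.$$

The powers of $y$ cancel because $D+d=10$. The Hagedorn exponential cancels because $\sum r_i^2=8$. With $z=e^{-2\pi/y}$ we are left with

$$\nu_O(y)=\left[32-\frac{\vartheta_4(y)^8}{\vartheta_3(y)^8}\right]\prod_i\frac{2r_i\,\psi(z^{r_i^2})}{\psi(z)^{r_i^2}},\qquad\nu_O(0)=32\prod_i2r_i. \tag{30}$$

This positive function decreases with $y$. The bracket decreases because $\vartheta_4$ increases and $\vartheta_3$ decreases. For the other factors, note that $\mu(z)=z\psi'/\psi$ is increasing, since $\psi$ has nonnegative coefficients. The logarithmic derivative of the $i$th factor with respect to $\ln z$ is $r_i^2[\mu(z^{r_i^2})-\mu(z)]$, which is nonpositive for $r_i\ge1$. In particular $\nu_O$ is bounded, so (i) holds for the type I ensemble.

Monotonicity of $\nu_O$ implies convexity of $\mathcal W_O$. First,

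$$\rho\,\mathcal W_O=\int_0^\infty ds\,s^{-3/2}\,\nu_O(\rho^2s)\,\vartheta_4(s) \tag{31}$$

decreases with $\rho$, so $-\rho\mathcal W_O'\ge\mathcal W_O$. Next let $\phi=\partial_y\vartheta_4(y/\rho^2)$, which is positive and exponentially small at both ends of the $y$ range. We have

$$\rho\,\partial_\rho\vartheta_4=-2y\phi,\qquad\rho^2\partial_\rho^2\vartheta_4=4y^{1/2}\partial_y(y^{3/2}\phi).$$

An integration by parts in (9) now gives

$$\rho^2\mathcal W_O''=4\int_0^\infty\frac{dy}{\sqrt y}\,(\nu_O-y\nu_O')\,\phi\ \ge\ -2\rho\mathcal W_O'\ \ge\ 2\mathcal W_O. \tag{32}$$

### 4.2 The Closed String Sector and the Specific Heat

We do not need the torus amplitude to be convex for general radii, because the open strings dominate it. Since $f(u)\ge-\frac94e^{-u}$, Eq. (17) gives

$$\rho^2\mathcal W_T''\ge-\tfrac94\mathcal W_T. \tag{33}$$

We will show that $\nu_T\le\frac25\nu_O$.

Let $\tau\in\mathcal F$. In class $A$ the oscillator factor is $256\,|\theta_4(2\tau)|^{-16}\le295$. Poisson resummation gives $\vartheta_3(s)\le e^{\pi/4s}\vartheta_4(s)$. Separating the terms $\ell=0$ in (5), we find for $r\ge1$

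$$G_A(r)\le\vartheta_4(y/r^2)\big[1+2.01\,e^{-\pi r^2(y-1/4y)}\big]\le1.33\,\vartheta_4(y/r^2).$$

The bracket in (29) is at least 31, and $d\le8$. Therefore

$$y^{1-D/2}Z_A\le\frac{295\cdot1.33^8}{256\cdot31}\,\nu_O(y)\le0.37\,\nu_O(y). \tag{34}$$

In classes $B$ and $C$ the oscillator factors are $256\,|\theta_2\theta_3|^{-8}$ and $256\,|\theta_2\theta_4|^{-8}$. Both are at most $3.21\,e^{2\pi y}$ on $\mathcal F$. By (5),

$$G_{B,C}(r)\le\vartheta_3(y_0/r^2)\,\vartheta_2(r^2y)\le1.054\,\frac r{\sqrt{y_0}}\cdot2.01\,e^{-\pi r^2y/4}.$$

The exponentials cancel in the product over circles, leaving

$$y^{1-D/2}Z_{B,C}\le9.1\prod_i2r_i<0.29\,\nu_O(0). \tag{35}$$

By modular covariance, (34) and (35) give $y^{1-D/2}Z_A\le0.37\,\nu_O(0)$ on the entire upper half plane. For $y\le1$, Eq. (30) gives

$$\nu_O(y)\ge\nu_O(1)\ge\tfrac{127}{128}\,\psi(e^{-2\pi})^{-8}\,\nu_O(0)>0.97\,\nu_O(0).$$

For $y\ge1$ we use (34) directly. Hence $\nu_T\le\frac25\nu_O$ everywhere, and $\mathcal W_T\le\frac25\mathcal W_O$.

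Combining this with (32) and (33) gives $\rho^2\mathcal W_{\rm I}''\ge\frac{31}{20}\mathcal W_O$ and $\mathcal W_{\rm I}\le\frac65\mathcal W_O$. We conclude that

$$C_V\ge\tfrac54\,W>0\qquad\text{at all temperatures}, \tag{36}$$

which proves (ii).

### 4.3 The Low and High Temperature Limits

At low temperature (10) holds with $N_0=16\cdot496+128=8064$. These are the massless gauge and supergravity multiplets, so (iii) is satisfied.

At high temperature we let $\rho\to0$ in (31) and use $\int_0^\infty s^{-3/2}\vartheta_4(s)\,ds=\pi$. The $T^2$ law (12) follows, with

$$\kappa_{\rm I}=32\pi\prod_i2r_i+\tfrac12\kappa_T. \tag{37}$$

This proves (iv). In nine dimensions the first term is $128\sqrt2\,\pi$. It comes from the exchange of the winding scalars that saturate (8), together with their higher thermal windings.

### 4.4 Stability of the Thermal Holonomy

Suppose we add a Wilson line $\Omega\in SO(32)$ around Euclidean time. The $m$th open string term in (9) becomes a combination of the characters $\chi_{496}(\Omega^m)$ and $\chi_{528}(\Omega^m)$. Their coefficients are proportional to $\vartheta_4^{-8}\pm\vartheta_3^{-8}$, and both are positive. So $\Omega=1$ is a global minimum of the free energy at every temperature.

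On the torus, $g$ itself belongs to a continuous group of translations. It must be held fixed as an external chemical potential, as in [8]. In four dimensions this freedom can be removed. Give each coordinate $X_i$ period one, and divide by the freely acting $\mathbb Z_2\times\mathbb Z_2$ generated by

$$\begin{aligned}\alpha_1&:X\mapsto(X_1+\tfrac12,\;X_2,\;-X_3,\;-X_4,\;\tfrac12-X_5,\;-X_6),\\\alpha_2&:X\mapsto(\tfrac12-X_1,\;-X_2,\;X_3+\tfrac12,\;X_4,\;-X_5,\;-X_6).\end{aligned}$$

The quotient is a smooth flat Calabi-Yau threefold. Its supersymmetric type II and $SO(32)$ type I vacua are described in [15]. It has no Kaluza-Klein or winding gauge fields. The shift $g$ commutes with both generators and survives as a discrete symmetry. The twisted sectors are massive, so $g$ still acts trivially on the massless spectrum.

The vacuum functional of the quotient is exactly one quarter of that on the torus. To see this, put $\gamma=(-1)^Fg$. Consider a torus amplitude whose two twists generate a group not contained in $\langle\gamma\rangle$. There are two cases.

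- The group does not contain $\gamma$. Each of the four sign characters of $\mathbb Z_2\times\mathbb Z_2$ occurs on the light-cone spinors, so some Green-Schwarz fermion is periodic on both cycles. The amplitude vanishes.
- The group is $\langle\gamma,\alpha\rangle$ for some $\alpha\ne1$ in $\mathbb Z_2\times\mathbb Z_2$. A modular transformation turns the amplitude into the trace of $\gamma$ in the $\alpha$-twisted sector. This vanishes because $g$ freely permutes the fixed points of the reflected coordinates.

In the open sector, inserting $\alpha$ gives the combinations $V_4O_4-O_4V_4$ and $S_4S_4-C_4C_4$ of $SO(4)$ characters, which vanish separately. The Klein bottle cancels as before. Sectors twisted by $\alpha$ or $\gamma\alpha$ have zero oscillator ground state energy, so they add no tachyons. Conditions (i)-(iv) therefore hold on the quotient, where no continuous deformation of the thermal holonomy lowers the one-loop free energy.

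## 5 Conclusions

We have exhibited string ensembles that pass analytically from the Stefan-Boltzmann regime to the $T^2$ regime, with positive pressure, energy, entropy and specific heat throughout. The earlier tachyon-free constructions [1, 8, 9] either have negative entropy at small $\beta$ or stop at a maximal temperature. For type I strings, nine dimensions is the largest in which a holonomy can achieve this, since the ten-dimensional torus tachyon is insensitive to Wilson lines. For type II strings, a Yang-Mills sector turns out to be unnecessary for thermodynamic stability, just as it is for the absence of tachyons [8].

The results have four limitations. They concern the twisted trace (1), as do those of [1, 8, 9], and the untwisted canonical ensemble keeps its Hagedorn singularity. The radii and the dilaton are held fixed and are not stabilized. The type I proof needs $\sum r_i^2=8$ exactly, whereas the type II result holds on an open set of radii. Finally, we have not treated the heterotic string, whose modular integrand is not pointwise positive.
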